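\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\rank}{rank}

\numberwithin{equation}{section}
\newtheorem{defn}{Definition}[section]
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{conj}[defn]{Conjecture}

\begin{document}

\title[Non-diagonalizable digraphs]{Non-diagonalizable vertex-primitive digraphs from supersingular elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach an arc-transitive Cayley digraph on $\PSL_2(q)\times\PSL_2(q)$ to every elliptic curve $Y^2=(U-a)(U-b)(U-c)$ over $\F_q$. For $q\equiv 3\pmod 4$ we compute a $2\times 2$ block of its adjacency matrix and show that it is non-diagonalizable exactly when the curve has $q+1$ points. The curve $Y^2=U^3-U$ yields a proof of a conjecture of Razafimahatratra on vertex-primitive arc-transitive digraphs.
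\end{abstract}
\maketitle

\section{Introduction}\label{sec.intro}

A finite digraph is diagonalizable if its adjacency matrix is diagonalizable over $\C$. We exhibit explicit Jordan blocks in a family of vertex-primitive arc-transitive digraphs. Each member of the family comes with an elliptic curve, and the blocks appear when the trace of Frobenius of this curve vanishes.

Cameron \cite{Cam} asked whether all arc-transitive digraphs are diagonalizable. Godsil \cite{God} had found vertex-transitive digraphs that are not, and Babai \cite{Bab} found arc-transitive ones. Li, Xia, Zhou and Zhu \cite{LXZZ} gave vertex-primitive examples and conjectured that vertex-primitivity and arc-transitivity together force diagonalizability. Razafimahatratra \cite{Raz} recently refuted this. He introduced digraphs $\Gamma_q$, checked by computer that they are non-diagonalizable for the prime powers $q\equiv3\pmod 4$ with $7\le q\le 100$, and obtained infinitely many counterexamples by taking direct powers. He conjectured that the bound on $q$ is unnecessary. We prove this conjecture and answer his accompanying question on ranks. The proof needs no computer.

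Section~\ref{sec.conj} states the conjecture and Section~\ref{sec.def} places $\Gamma_q$ in a larger family. The proof is given in Section~\ref{sec.block}. In Section~\ref{sec.rem} we compare the result with the computations in \cite{Raz}, comment on the ingredients and say what remains open. Section~\ref{sec.more} deals with other curves and with more factors.

\subsection{The digraphs $\Gamma_q$}\label{sec.conj}
A digraph is \textbf{arc-transitive} if its automorphism group is transitive on arcs, and \textbf{vertex-primitive} if this group is primitive on vertices. For a subset $C$ of a group $K$, the \textbf{Cayley digraph} $\mathrm{Cay}(K,C)$ has vertex set $K$ and an arc from $k$ to $k'$ whenever $k'k^{-1}\in C$.

Throughout, $q$ is an odd prime power, $n=q+1$ and $G=\PSL_2(q)$. The group $G$ acts $2$-transitively on the projective line $X=\F_q\cup\{\infty\}$. Let $\mathcal U$ be the conjugacy class of $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ in $G$. Following \cite{Raz} we put
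\[
C_q=\{(g,g^{-1}),\ (g,g^2),\ (g^{-2},g^{-1})\mid g\in\mathcal U\},\qquad
\Gamma_q=\mathrm{Cay}(G\times G,C_q).
\]
It is shown in \cite{Raz} that $\Gamma_q$ is arc-transitive, that it is vertex-primitive for $q>3$, and that its adjacency matrix is symmetric if and only if $q\equiv1\pmod 4$. The following is \cite[Conjecture 4.1]{Raz}.

\begin{conj}[\textsc{Razafimahatratra}]\label{conj}
The digraph $\Gamma_q$ is non-diagonalizable for every prime power $q\equiv 3\pmod 4$.
\end{conj}

Let $B_q$ be the sum of the permutation matrices of the elements of $C_q$ acting on $X\times X$. In \cite[Question 4.2]{Raz} it is asked whether $0$ is an eigenvalue of $\Gamma_q$, whether non-diagonalizability can always be detected at this eigenvalue, and whether $\rank B_q-\rank B_q^2\ge q$. This difference is the number of Jordan blocks of $B_q$ with eigenvalue $0$ and size at least $2$.

\subsection{Weighted digraphs}\label{sec.def}
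Let $[v,w]=v_1w_2-v_2w_1$ for $v,w\in\F_q^2$, and let $V$ be the set of nonzero vectors modulo sign, so that $|V|=(q^2-1)/2$. For $v\in V$ and $s\in\F_q$ let $\tau_v^s\in G$ be the \textbf{transvection}
\[
\tau_v^s:\ w\mapsto w+s[v,w]v .
\]
We have $\tau_v^s\tau_v^{s'}=\tau_v^{s+s'}$ and $g\tau_v^sg^{-1}=\tau_{gv}^s$. For $s\ne0$ the map $v\mapsto\tau_v^s$ is injective on $V$. Indeed, two of these matrices cannot differ by a sign, as both have trace $2$, and $[v,w]v=[v',w]v'$ for all $w$ forces $v'=\pm v$. Since $G$ is transitive on $V$, we have $\mathcal U=\{\tau_v^1\mid v\in V\}$.

\begin{defn}[\textsc{Weighted digraph}]
Let $a,b,c\in\F_q$ be distinct. Put
\begin{align*}
O(a,b,c)&=\{(\tau_v^{a-c},\tau_v^{b-c})\mid v\in V\},\\
C(a,b,c)&=O(a,b,c)\cup O(b,c,a)\cup O(c,a,b).
\end{align*}
The digraph with \textup{\textbf{weights}} $a,b,c$ is $D_q(a,b,c)=\mathrm{Cay}(G\times G,C(a,b,c))$.
\end{defn}

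The three sets in this union are orbits under simultaneous conjugation, so any two are equal or disjoint. Let $r\ge1$ be the number of distinct ones. By inspection $C(1,-1,0)=C_q$, that is,
\begin{equation}\label{eq.gamma}
\Gamma_q=D_q(1,-1,0).
\end{equation}

Let $\chi$ be the quadratic character of $\F_q$, with $\chi(0)=0$. The \textbf{curve} of $D_q(a,b,c)$ is the elliptic curve $E:Y^2=(U-a)(U-b)(U-c)$. We shall need its \textbf{trace} $t$ and a sign $\varepsilon$:
\begin{align*}
t&=q+1-|E(\F_q)|=-\sum_{u\in\F_q}\chi\big((u-a)(u-b)(u-c)\big),\\
\varepsilon&=\chi\big((a-b)(b-c)(c-a)\big).
\end{align*}
Both are unchanged by cyclic shifts of the weights.

\section{The Jordan block}\label{sec.block}

We work with functions of three points of $X$. Let $W$ be the space of all $f:X^3\to\C$ that satisfy $f(gx,gy,gz)=f(x,y,z)$ for every $g\in G$ and that sum to zero in each variable when the other two are fixed. All function spaces carry the standard Hermitian inner product. Define
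\[
\sigma(x,y,z)=\begin{cases}q(q-1)&\text{if }|\{x,y,z\}|=1,\\ -(q-1)&\text{if }|\{x,y,z\}|=2,\\ 2&\text{if }|\{x,y,z\}|=3,\end{cases}
\]
and
\[
\mu(x,y,z)=\chi\big([x,y][y,z][z,x]\big).
\]
In the second formula the points are represented by nonzero vectors. The choice does not matter, because each vector occurs twice. We represent $x\in\F_q$ by $(x,1)$ and $\infty$ by $(1,0)$. For $x,y,z\in\F_q$ this gives
\begin{equation}\label{eq.mu}
\mu(x,y,z)=\chi\big((x-y)(y-z)(z-x)\big),\qquad \mu(\infty,y,z)=\chi(z-y).
\end{equation}
The function $\mu$ is invariant under $G$ and under cyclic shifts of its arguments, and it vanishes when two arguments coincide.

\begin{lemma}\label{lem.basis}
The functions $\sigma$ and $\mu$ form an orthogonal basis of $W$, with
\[
\|\mu\|^2=q(q^2-1)\qquad\text{and}\qquad\|\sigma\|^2=n^2\|\mu\|^2 .
\]
\end{lemma}

\begin{proof}
The stabilizer of $\infty$ and $0$ in $G$ acts on $\F_q^*$ as multiplication by the nonzero squares, and $\mu(\infty,0,z)=\chi(z)$. Hence $G$ has two orbits on triples of distinct points, distinguished by $\mu$. If two entries of such a triple are fixed, each orbit contains $(q-1)/2$ choices of the third. The other orbits on $X^3$ are the diagonal and three orbits of triples with exactly two equal entries.

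Let an invariant function take the value $e$ on the diagonal, the values $d_1,d_2,d_3$ on those three orbits, and the values $u_\pm$ where $\mu=\pm1$. It lies in $W$ if and only if
\[
e+qd_i=0\quad\text{and}\quad d_i+d_j+\tfrac{q-1}2(u_++u_-)=0\qquad\text{for all }i\ne j.
\]
A solution is determined by $u_+$ and $u_-$, and $\sigma$ and $\mu$ are independent solutions. They are orthogonal because $\sigma$ is constant on the support of $\mu$. This support has $q(q^2-1)$ elements. Finally,
\begin{align*}
\|\sigma\|^2&=nq^2(q-1)^2+3nq(q-1)^2+4nq(q-1)\\
&=nq(q-1)(q^2+2q+1).\qedhere
\end{align*}
\end{proof}

The curve enters through the next lemma. We use the elementary identity
\begin{equation}\label{eq.jac}
\sum_{u\in\F_q}\chi(u)\chi(u+d)=\sum_{u\neq0}\chi(1+d/u)=-1\qquad(d\ne0).
\end{equation}

\begin{lemma}\label{lem.sum}
With the convention $\infty+s=\infty$, we have
\[
\sum_{x,y,z\in X}\mu(x+a,y+b,z+c)\,\mu(x,y,z)=q(t^2-n).
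\]
\end{lemma}

\begin{proof}
Triples with two or three entries $\infty$ contribute nothing. By \eqref{eq.mu} and \eqref{eq.jac}, the triples $(\infty,y,z)$ with $y,z\in\F_q$ contribute $-q$. The same holds for the other two positions of $\infty$.

For the remaining triples, consider the plane $H=\{w\in\F_q^3\mid w_1+w_2+w_3=0\}$ and the function $\varphi(w)=\chi(w_1w_2w_3)$ on it. Note that $\varphi(sw)=\chi(s)\varphi(w)$. Put
\[
d=(a-b,\ b-c,\ c-a),\qquad e=(a^2-b^2,\ b^2-c^2,\ c^2-a^2).
\]
These vectors form a basis of $H$, since $d$ has no zero entry and $a+b\ne b+c$. The map $(x,y,z)\mapsto(x-y,y-z,z-x)$ from $\F_q^3$ to $H$ is $q$-to-one. So the sum in the lemma equals $q(S-3)$, where
\[
S=\sum_{w\in H}\varphi(w)\varphi(w+d).
\]

The multiples of $d$ contribute $-1$ to $S$, by \eqref{eq.jac}. Every other vector is uniquely of the form $w=s(ud+e)$ with $s\neq0$. Then $w+d=s(u'd+e)$ with $u'=u+1/s$, and $(u,u')$ runs once through the pairs of distinct elements of $\F_q$. Writing $\psi(u)=\varphi(ud+e)$, we obtain
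\[
S=-1+\sum_{u\ne u'}\psi(u)\psi(u')=-1+\Big(\sum_u\psi(u)\Big)^2-\sum_u\psi(u)^2 .
\]
Now
\[
\psi(u)=\varepsilon\,\chi\big((u+a+b)(u+b+c)(u+c+a)\big).
\]
Replacing $u$ by $u-a-b-c$ shows that $\sum_u\psi(u)=-\varepsilon t$ and $\sum_u\psi(u)^2=q-3$. Hence $S=t^2-q+2$, and $S-3=t^2-n$.
\end{proof}

Define an operator $T=T_{a,b,c}$ by
\[
(Tf)(x,y,z)=\sum_{v\in V}f(\tau_v^ax,\ \tau_v^by,\ \tau_v^cz).
\]
It maps $W$ to itself. Invariance is preserved because $g\tau_v^sg^{-1}=\tau_{gv}^s$, and the vanishing of the sums is preserved because each $\tau_v^s$ permutes $X$. The adjoint of $T$ is $T_{-a,-b,-c}$.

\begin{prop}\label{prop.matrix}
Let $q\equiv3\pmod4$. With respect to the basis $\sigma,\ \varepsilon n\mu$ of $W$, the operator $T$ has the matrix
\[
M=\frac12\begin{pmatrix}n&n\\-n&t^2-n\end{pmatrix},
\]
where the columns are the images of the basis vectors.
\end{prop}

\begin{proof}
We compute the four coefficients in $T\sigma=\alpha\sigma+\beta\mu$ and $T\mu=\gamma\sigma+\delta\mu$.

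\emph{The coefficients $\alpha$ and $\gamma$.} These can be read off at a triple $(x,x,x)$, where $\mu$ vanishes and $\sigma$ equals $q(q-1)$. There are $(q-1)/2$ elements $v\in V$ with $[v,x]=0$, and their transvections fix $x$. For each of the other $q(q-1)/2$ elements,
\[
[\tau_v^ax,\tau_v^bx]=(a-b)[v,x]^2\ne0,
\]
and likewise for the pairs $(b,c)$ and $(c,a)$. So $(\tau_v^ax,\tau_v^bx,\tau_v^cx)$ is a triple of distinct points at which $\mu=\varepsilon$. Therefore
\begin{align*}
(T\sigma)(x,x,x)&=\tfrac{q-1}2\cdot q(q-1)+\tfrac{q(q-1)}2\cdot2=\tfrac n2\,q(q-1),\\
(T\mu)(x,x,x)&=\tfrac\varepsilon2\,q(q-1).
\end{align*}
This gives $\alpha=n/2$ and $\gamma=\varepsilon/2$.

\emph{The coefficient $\beta$.} As $\chi(-1)=-1$, negating the weights replaces $\varepsilon$ by $-\varepsilon$. The previous step, applied to the negated weights, and Lemma~\ref{lem.basis} give
\[
\beta\|\mu\|^2=\langle T\sigma,\mu\rangle=\langle\sigma,T_{-a,-b,-c}\,\mu\rangle=-\tfrac\varepsilon2\|\sigma\|^2 .
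\]
Thus $\beta=-\varepsilon n^2/2$.

\emph{The coefficient $\delta$.} Since $G$ is transitive on $V$ and $\mu$ is invariant, all $v\in V$ contribute the same amount to $\langle T\mu,\mu\rangle$. For $v=(1,0)$ the transvection $\tau_v^s$ is the translation $x\mapsto x+s$. By Lemma~\ref{lem.sum},
\[
\delta\|\mu\|^2=\tfrac{q^2-1}2\cdot q(t^2-n),
\]
so $\delta=(t^2-n)/2$.

With $\mu'=\varepsilon n\mu$ we have found $T\sigma=\frac n2\sigma-\frac n2\mu'$ and $T\mu'=\frac n2\sigma+\frac{t^2-n}2\mu'$.
\end{proof}

It remains to locate $M$ in the digraph. Write $C=C(a,b,c)$. The adjacency matrix $A$ of $D_q(a,b,c)$ acts on functions on $G\times G$, and we define an operator $B$ on functions on $X\times X$ in the same way:
\begin{align*}
(AF)(g,h)&=\sum_{(g',h')\in C}F(g'g,h'h),\\
(BF)(x,y)&=\sum_{(g',h')\in C}F(g'x,h'y).
\end{align*}
For the weights $1,-1,0$ the matrix of $B$ is $B_q$ up to transposition, which does not affect the Jordan form.

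\begin{prop}\label{prop.copies}
Let $q\equiv3\pmod4$. Then $A$ is similar to a block diagonal matrix with at least $q^3$ blocks equal to $rM$, and $B$ is similar to one with at least $q$ blocks equal to $rM$.
\end{prop}

\begin{proof}
Let $f\in W$. By invariance, $f(\tau_v^{a-c}x,\tau_v^{b-c}y,z)=f(\tau_v^ax,\tau_v^by,\tau_v^cz)$. So the sum of $f(g'x,h'y,z)$ over $(g',h')\in O(a,b,c)$ is $(T_{a,b,c}f)(x,y,z)$. By Proposition~\ref{prop.matrix}, the restriction of $T_{a,b,c}$ to $W$ depends only on $t$ and $\varepsilon$, and thus it is the same for all three cyclic shifts of the weights. Hence
\begin{equation}\label{eq.key}
\sum_{(g',h')\in C}f(g'x,h'y,z)=r\,(Tf)(x,y,z).
\end{equation}

Let $\St$ be the space of functions on $X$ with sum zero. It is an irreducible $G$-module because $G$ is $2$-transitive. Consequently $\St^{\otimes3}$ is an irreducible $G^3$-module. We regard it as the space of functions on $X^3$ that sum to zero in each variable. Define a linear map $\Lambda:W\otimes\St^{\otimes3}\to\C^{G\times G}$ by
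\[
\Lambda(f\otimes\phi)(g,h)=\sum_{x,y,z\in X}\phi(x,y,z)\,f(gx,hy,z).
\]
By \eqref{eq.key} we have $A\Lambda=\Lambda(rT\otimes1)$.

We claim that $\Lambda$ is injective. Translating $\phi$ by $(g_1,g_2,g_3)\in G^3$ replaces $F=\Lambda(f\otimes\phi)$ by the function $(g,h)\mapsto F(g_3^{-1}gg_1,\,g_3^{-1}hg_2)$. So the kernel of $\Lambda$ is a $G^3$-submodule, where $G^3$ acts trivially on $W$. By irreducibility it equals $W_0\otimes\St^{\otimes3}$ for a subspace $W_0\subseteq W$. If $f\in W_0$, then $\bar f\in\St^{\otimes3}$ and $0=\Lambda(f\otimes\bar f)(1,1)=\|f\|^2$. This proves the claim.

Thus $A$ acts on the image of $\Lambda$ as $q^3$ copies of $rM$. The set of inverses of the elements of $C$ is $C(-a,-b,-c)$, and $\Lambda$ does not depend on the weights. Hence the image of $\Lambda$ is also invariant under the transpose of $A$, and its orthogonal complement is invariant under $A$. This proves the first assertion.

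For $B$ we use the map $\Lambda':W\otimes\St\to\C^{X\times X}$ given by
\[
\Lambda'(f\otimes\phi)(x,y)=\sum_{z\in X}\phi(z)f(x,y,z).
\]
It satisfies $B\Lambda'=\Lambda'(rT\otimes1)$ by \eqref{eq.key}. It is $G$-equivariant, so its kernel has the form $W_0\otimes\St$. For $f\in W_0$, the choice $\phi=\bar f(x,y,\cdot)$ shows that $f(x,y,\cdot)=0$ for all $x$ and $y$. So $\Lambda'$ is injective, and its image has an invariant complement as before.
\end{proof}

\begin{thm}\label{thm.main}
Let $q\equiv3\pmod4$ be a prime power. The adjacency matrix of $\Gamma_q$ has at least $q^3$ Jordan blocks of size $2$ with eigenvalue $0$, and
\[
\rank B_q-\rank B_q^2\ge q .
\]
In particular Conjecture~\ref{conj} holds, and all parts of \cite[Question 4.2]{Raz} have a positive answer.
\end{thm}

\begin{proof}
By \eqref{eq.gamma} the curve of $\Gamma_q$ is $Y^2=U^3-U$. Since $\chi(-1)=-1$, the substitution $u\mapsto-u$ changes the sign of $\chi(u^3-u)$, so $t=0$. Then
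\[
M=\frac n2\begin{pmatrix}1&1\\-1&-1\end{pmatrix}
\]
is nonzero and has square zero. The theorem follows from Proposition~\ref{prop.copies}.
\end{proof}

\section{Remarks}\label{sec.rem}

\subsection{On the computations of Razafimahatratra}
The ranks themselves can be bounded as follows.

\begin{prop}\label{prop.rank}
If $q\equiv3\pmod4$, then $\rank B_q\le q(q-1)$ and $\rank B_q^2\le q(q-2)$.
\end{prop}

\begin{proof}
Let $s\ne0$ and $x\in X$. Exactly $(q-1)/2$ elements $v\in V$ satisfy $\tau_v^sx=x$. By $2$-transitivity the other $q(q-1)/2$ elements send $x$ equally often to each of the $q$ remaining points. So $\sum_v\phi(\tau_v^sx)=0$ for $\phi\in\St$. Thus $B$ annihilates $\St\otimes1$ and $1\otimes\St$, where $1$ denotes the constant function.

The invariant functions in $\St\otimes\St$ are the multiples of $F(x,y)=n\delta_{xy}-1$. Hence $BF$ is a multiple of $F$. It is zero, because
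\[
(BF)(x,x)=r\big(n\cdot\tfrac{q-1}2-|V|\big)=0 .
\]
Finally, $B$ annihilates $\Lambda'(\ker(T|_W)\otimes\St)$. This is a copy of $\St$ inside $\St\otimes\St$, so it does not contain $F$. Altogether $\dim\ker B\ge3q+1$, and $\rank B\le n^2-3q-1=q(q-1)$. The second bound now follows from Theorem~\ref{thm.main}.
\end{proof}

Both ranks are listed in \cite[Table 1]{Raz} for thirteen values of $q$. The listed rank of $B_q^2$ is $q(q-2)$ in every case but $q=23$. The listed rank of $B_q$ is $q(q-1)$ for $q=7,11,19,27,43,47,79,83$. For $q=23$ both entries are smaller than our bounds by $44$. For $q=31,59,67,71$ the listed rank of $B_q$ exceeds the bound of Proposition~\ref{prop.rank}, so these four entries need correction. Granting the listed ranks of $B_q^2$, Theorem~\ref{thm.main} shows that they should be $930$, $3422$, $4422$ and $4970$. This does not affect the conclusions of \cite{Raz}.

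\subsection{On the ingredients}
The digraphs $\Gamma_q$, their description by a primitive group of diagonal type, and the idea of looking for the Jordan block in the action on $X\times X$ are due to \cite{Raz}. The function $\mu$ is classical. For $q\equiv3\pmod4$ it is the oriented two-graph associated with the Paley tournament. The sum $S$ in Lemma~\ref{lem.sum} counts points on a double plane branched along six lines. Evaluations of such sums by the square of the trace of an elliptic curve are familiar from the theory of K3 surfaces, see for instance Ahlgren, Ono and Penniston \cite{AOP}. We claim no novelty for that identity on its own.

\subsection{On the other blocks}
We have not determined the whole Jordan form of $\Gamma_q$ or of $B_q$. In particular we do not know whether $\rank B_q-\rank B_q^2$ always equals $q$, or whether $\Gamma_q$ can have a nontrivial Jordan block with a nonzero eigenvalue.

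\section{More constructions}\label{sec.more}

\subsection{Other weights}
The weights $1,-1,0$ were used in Theorem~\ref{thm.main} only to make the trace vanish. The symmetry of the digraph does not depend on them either.

\begin{thm}\label{thm.weights}
Let $q\equiv3\pmod4$ with $q>3$, and let $a,b,c\in\F_q$ be distinct. Then $D_q(a,b,c)$ is vertex-primitive and arc-transitive. The block $M$ is non-diagonalizable if and only if the curve of $D_q(a,b,c)$ has exactly $q+1$ points. In that case $D_q(a,b,c)$ is non-diagonalizable.
\end{thm}

\begin{proof}
The first assertion is proved as for $\Gamma_q$ in \cite{Raz}. Let $\Delta$ be the diagonal subgroup of $G^3$ and identify $(g,h)$ with the coset $\Delta(g,h,1)$. The arcs become
\[
\Delta(g_1,g_2,g_3)\to\Delta(\tau_v^ag_1,\ \tau_v^bg_2,\ \tau_v^cg_3)\qquad(v\in V),
\]
together with those obtained by shifting the weights cyclically. They are preserved by right multiplication by $G^3$ and by the cyclic shift of the coordinates. Since $G$ is a nonabelian simple group and the shift permutes the three factors primitively, these maps generate a primitive group of diagonal type \cite[Theorem 4.5A]{DM}. The stabilizer of the vertex $\Delta$ contains the diagonal subgroup, which is transitive on $V$, and it contains the shift. So it is transitive on the out-neighbours of $\Delta$.

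The characteristic polynomial of $M$ is
\[
\lambda^2-\tfrac12t^2\lambda+\tfrac14nt^2,
\]
with discriminant $t^2(t^2-4n)/4$. Hasse's bound gives $t^2\le4q<4n$. So for $t\ne0$ there are two distinct non-real eigenvalues. For $t=0$ the matrix $M$ is nonzero and nilpotent, and Proposition~\ref{prop.copies} applies.
\end{proof}

Let $p>3$ be a prime. An elliptic curve over $\F_p$ has $p+1$ points exactly when it is supersingular. For $p\equiv3\pmod4$, the number of $c\in\F_p\setminus\{0,1\}$ for which $Y^2=U(U-1)(U-c)$ is supersingular is three times the class number of $\mathbb Q(\sqrt{-p})$, see Auer and Top \cite{AT}. Each such $c$ gives a non-diagonalizable digraph $D_p(0,1,c)$. Only for $c=-1,2,\frac12$ can the weights be arranged in an arithmetic progression, as those of $\Gamma_p$ can. An example of a different kind is $D_{23}(0,1,3)$.

\subsection{Integer weights}
One may also fix the weights and let the field vary.

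\begin{cor}
Let $a,b,c$ be distinct integers. For infinitely many primes $p$, the digraph $D_p(a,b,c)$ is vertex-primitive, arc-transitive and non-diagonalizable.
\end{cor}

\begin{proof}
By a theorem of Elkies \cite{Elk}, every elliptic curve over $\mathbb Q$ has supersingular reduction at infinitely many primes. Let $p>3$ be such a prime for $Y^2=(U-a)(U-b)(U-c)$, with $a,b,c$ distinct modulo $p$. Then $|E(\F_p)|=p+1$. The three points of order $2$ are rational, so $4$ divides $p+1$, and Theorem~\ref{thm.weights} applies.
\end{proof}

\subsection{More factors}
All these blocks can be realized in a single digraph. Let $q=p>3$ be a prime with $p\equiv3\pmod4$. Index the factors of $G^p$ by $\F_p$ and let $\Delta$ be the diagonal subgroup. Take the right cosets of $\Delta$ as vertices, with arcs
\[
\Delta(g_i)_{i\in\F_p}\to\Delta(\tau_v^ig_i)_{i\in\F_p}\qquad(v\in V).
\]
The cyclic shift of the coordinates changes $(\tau_v^i)_i$ only by an element of $\Delta$, so it is an automorphism. As in Theorem~\ref{thm.weights}, the digraph is vertex-primitive and arc-transitive. Its out-valency is $(p^2-1)/2$.

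Now fix distinct $a,b,c\in\F_p$ and points $x,y,z\in X$. Each $f\in W$ defines a function $\Delta(g_i)_i\mapsto f(g_ax,g_by,g_cz)$ on the vertices, and this function determines $f$. The adjacency matrix sends it to the function defined by $T_{a,b,c}f$. Thus every matrix $M$ arising over $\F_p$ occurs on an invariant subspace. The weights $1,-1,0$ show that this digraph is non-diagonalizable as well.

\end{document}
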